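\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Qcoh}{Qcoh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dpur}{\mathcal{D}_{pur}}
\newcommand{\DKF}{\mathcal{D}_{\textnormal{K-flat}}}
\newcommand{\KF}{\mathcal{KF}}
\newcommand{\PI}{\mathcal{PI}}
\newcommand{\cech}{\check{C}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\recol}[3]{\xymatrix@C=3em{#1 \ar[r] & #2 \ar[r] \ar@<1ex>[l] \ar@<-1ex>[l] & #3 \ar@<1ex>[l] \ar@<-1ex>[l]}}

\begin{document}

\title[K-flat complexes on schemes]{K-flat complexes on schemes: recollement and compact generation}
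\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-compact and quasi-separated scheme. We show that the geometric pure derived category of $X$ is compactly generated, and we identify its compact objects. For a ring, Gillespie placed the pure derived category in a recollement of compactly generated categories with the derived category and the K-flat derived category. We prove that this statement holds for $X$ if and only if $X$ is semi-separated. On a semi-separated scheme it holds over any quasi-coherent algebra, which includes the case of an arbitrary ring. On any other scheme, the functor from the pure derived category to the derived category has no left adjoint. The K-flat derived category is still compactly generated for every regular Noetherian scheme, but we construct a normal threefold of finite type over a field for which it is not.
\end{abstract}

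\maketitle

\section{Introduction}\label{sec-intro}

Let $X$ be a quasi-compact and quasi-separated scheme, and let $K(X)$ be the chain homotopy category of quasi-coherent sheaves on $X$. Following Spaltenstein~\cite{Spa}, a complex is called K-flat if tensoring with it preserves acyclicity. It is called pure acyclic if its tensor product with every complex is acyclic. The Verdier quotients of $K(X)$ by the acyclic, the pure acyclic, and the K-flat complexes are the derived category $\D(X)$, the pure derived category $\Dpur(X)$, and the K-flat derived category $\DKF(X)$.

The analogous categories for a ring $R$ are closely linked. Emmanouil~\cite{Emm} identified $\DKF(R)$ with $K_{ac}(\PI)$, the homotopy category of acyclic complexes of pure-injective modules. Gillespie~\cite[Theorems~5.1 and~5.2]{Gil} then identified $\D(R)$ with the homotopy category of K-flat complexes of pure-injectives, and obtained a recollement
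\[ \recol{\DKF(R)}{\Dpur(R)}{\D(R)} \]
in which all three categories are compactly generated.

Part of this is known for schemes. Estrada, Gillespie and Odaba\c{s}\i\ introduced $\Dpur(X)$ in~\cite{EGO17}, and Hosseini~\cite{Hos} showed that it is equivalent to the homotopy category of pure-injective sheaves. In~\cite{EGO23} the first three authors constructed the recollement for monoidal Grothendieck categories with flat generators. For semi-separated $X$ they also proved that $\DKF(X)\cong K_{ac}(\PI)$. In place of compact generation, they showed that $\DKF(X)$ is always well generated. This leaves two questions: are these categories compactly generated, and is semi-separatedness needed?

We answer both. First, $\Dpur(X)$ is compactly generated by the finitely presented sheaves, with no further hypothesis on $X$. Up to summands, its compact objects are the bounded complexes of such sheaves modulo the locally contractible ones; see Theorem~\ref{them-pure-compact}. We deduce in Theorem~\ref{them-recollement} that for semi-separated $X$ there is a recollement of \emph{compactly generated} categories
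\[ \recol{\DKF(X)}{\Dpur(X)}{\D(X).} \]
Both theorems are proved for modules over any quasi-coherent $\OO_X$-algebra, so Gillespie's recollement is the case $X=\Spec\Z$.

Second, the hypothesis is optimal. By Theorem~\ref{them-converse}, if $X$ is not semi-separated, then $\Dpur(X)\to\D(X)$ has no left adjoint, so it is not the quotient functor of any recollement. Emmanouil's orthogonality and the existence of K-flat resolutions fail as well. The closest earlier result is that of Sl\'avik and \v{S}\v{t}ov\'\i\v{c}ek~\cite{SS}, who proved that $X$ has enough flat quasi-coherent sheaves only if it is semi-separated. Enough flats imply each of the properties just listed, so Theorem~\ref{them-converse} strengthens theirs.

One might still expect $\DKF(X)$ to be compactly generated for every $X$. This is true for regular Noetherian schemes (Theorem~\ref{them-regular}), but false in general: Theorem~\ref{them-counterexample} gives a counterexample made from two copies of the three-dimensional quadric cone. So ``well generated'' in~\cite{EGO23} cannot be replaced by ``compactly generated'', even for normal schemes of finite type over a field. We do not have a complete description of the non-semi-separated schemes for which $\DKF(X)$ is compactly generated.

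Over a ring, compact generation of the pure derived category comes from the fact that finitely presented modules are pure-projective. The recent criterion of Slaftsos~\cite{Sla} likewise starts from enough projectives. On a non-affine scheme not even $\OO_X$ is pure-projective. We use the \v{C}ech complex instead. As Hosseini observed~\cite{Hos}, it turns geometric purity into categorical purity, and we combine this with the fact that it commutes with coproducts. The counterexample rests on an infinite supply of independent parameters, almost all of which are invisible to any one compact object. This idea was suggested by the example of Hall, Neeman and Rydh~\cite{HNR} for the stack $B\mathbb{G}_a$.

\section{Preliminaries}\label{sec-prelim}

Throughout, $X$ is a quasi-compact and quasi-separated scheme and $\R$ is a quasi-coherent $\OO_X$-algebra, not necessarily commutative. A \emph{sheaf} is a quasi-coherent left $\R$-module, and a \emph{right sheaf} is a quasi-coherent right $\R$-module. Sheaves form a Grothendieck category $\Qcoh(\R)$, with homotopy category $K(\R)$ and derived category $\D(\R)$. When $\R=\OO_X$ we write $X$ in place of $\R$. Complexes are graded homologically, and $\Sigma$ is the suspension.

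Fix an affine open cover $U_1,\dots,U_r$ of $X$, and put $U_\sigma=\bigcap_{i\in\sigma}U_i$ for nonempty $\sigma\subseteq\{1,\dots,r\}$. The scheme $X$ is \emph{semi-separated} if its diagonal is affine, or equivalently if every $U_i\cap U_j$ is affine. In that case every morphism from an affine scheme to $X$ is affine.

For a quasi-compact open $j_U\colon U\to X$, the functor $j_{U*}$ preserves quasi-coherence and direct limits~\cite[Appendix~B]{TT}. We put $L_UM=j_{U*}(M|_U)$. Then $(L_UM)(V)=M(U\cap V)$, so $L_UL_V=L_{U\cap V}$. We abbreviate $j_{U_i}$ to $j_i$.

The category $\Qcoh(\R)$ is locally finitely presented. Indeed $\Qcoh(X)$ is so~\cite[I.6.9.12]{EGA}, and $\R\otimes-$ carries finitely presented generators to finitely presented generators. A sheaf $G$ is a finitely presented object exactly when each $G(U_i)$ is a finitely presented $\R(U_i)$-module.

\subsection{Two kinds of purity}
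A complex $Y$ in a locally finitely presented Grothendieck category is \emph{c-pure acyclic} if $\Hom(G,Y)$ is acyclic for every finitely presented $G$. Equivalently, $Y$ is spliced from short exact sequences that are direct limits of split ones. This second description gives the following lemma at once.

\begin{lemma}\label{lemma-functors}
An additive functor between locally finitely presented Grothendieck categories that preserves direct limits also preserves c-pure acyclic complexes.
\end{lemma}

An object $I$ is \emph{c-pure-injective} if $\Hom(-,I)$ is exact on c-pure acyclic short exact sequences. For modules these are the usual notions of purity, and we drop the prefix.

\begin{theorem}[{\v{S}\v{t}ov\'\i\v{c}ek~\cite[Theorem~5.4]{Sto}}]\label{them-stovicek}
In a locally finitely presented Grothendieck category, every chain map from a c-pure acyclic complex to a complex of c-pure-injectives is null homotopic. Every complex has a chain map, with c-pure acyclic cone, to a complex of c-pure-injectives.
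\end{theorem}

A complex of sheaves $Y$ is \emph{pure acyclic} if each $Y(U_i)$ is a pure acyclic complex of $\R(U_i)$-modules. Since modules over an affine open extend to $X$, this is equivalent to $M\otimes_\R Y$ being acyclic for all right sheaves $M$. By~\cite[Prop.~4.2]{Gil} one may equally let $M$ range over all complexes of right sheaves. This is the geometric purity, or $\otimes$-purity, of~\cite{EGO17}. It defines pure exact sequences, pure-injective sheaves, and pure quasi-isomorphisms (maps with pure acyclic cone). By Lemma~\ref{lemma-functors}, c-pure acyclic complexes are pure acyclic. Hence pure-injective sheaves are c-pure-injective.

If $f$ is a quasi-compact and quasi-separated morphism of schemes, then $f^*$ preserves pure exact sequences, so $f_*$ preserves pure-injectives. The same holds for $j_{U*}$ on $\R$-modules. We write $K(\PI)$ for the homotopy category of complexes of pure-injective sheaves, and $K_{ac}(\PI)$ for its subcategory of acyclic complexes.

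\subsection{K-flat complexes}
As in~\cite{EGO23}, a complex $F$ is \emph{K-flat} if $E\otimes_\R F$ is acyclic for every acyclic complex $E$ of right sheaves. The class $\KF$ of K-flat complexes contains the pure acyclic complexes, and both classes are localizing subcategories of $K(\R)$. So the Verdier quotients $\DKF(\R)$ and $\Dpur(\R)$ by these classes have coproducts, which the quotient functors preserve. We also regard $\KF$ as a subcategory of $\Dpur(\R)$, so that $\DKF(\R)=\Dpur(\R)/\KF$.

\begin{lemma}\label{lemma-comparison}
Let $R$ and $S$ be rings, and let $\theta\colon\Phi\to\Psi$ be a natural transformation of additive functors $R\textnormal{-Mod}\to S\textnormal{-Mod}$ that preserve direct limits. If $\theta_R$ is an isomorphism, then $\theta_F$ is a pure quasi-isomorphism for every K-flat complex $F$.
\end{lemma}

\begin{proof}
By~\cite[Corollary~4.5]{Gil} there is a pure quasi-isomorphism $P\to F$ from a complex of projectives. The map $\theta_P$ is an isomorphism, and $\Phi$ and $\Psi$ preserve pure quasi-isomorphisms by Lemma~\ref{lemma-functors}.
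\end{proof}

\subsection{Compactly generated categories}\label{subsec-compact}
Let $\mathcal{T}$ be a compactly generated triangulated category, with compact objects $\mathcal{T}^c$. We use three standard facts.
\begin{enumerate}
\item[(C1)] $\mathcal{T}^c$ is the thick closure of any set of compact generators. If $\mathcal{L}$ is a localizing subcategory generated by objects of $\mathcal{T}^c$, then $\mathcal{T}/\mathcal{L}$ is compactly generated, and $(\mathcal{T}/\mathcal{L})^c$ is the idempotent completion of $\mathcal{T}^c/\mathcal{L}^c$. See~\cite[Theorem~2.1]{Nee}.
\item[(C2)] A triangulated functor out of $\mathcal{T}$ whose right adjoint preserves coproducts sends compact objects to compact objects. If the right adjoint also reflects zero objects, it sends generators to generators.
\item[(C3)] If a homological functor $\h$ from $\mathcal{T}$ to abelian groups preserves coproducts, then $\h(Y)$ is the union of the images of the maps $\h(f)$, where $f\colon c\to Y$ and $c\in\mathcal{T}^c$. See~\cite[Section~2]{Kr00}.
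\end{enumerate}

\section{\v{C}ech complexes and the pure derived category}\label{sec-pure}

For a sheaf $M$ we have the augmented \v{C}ech complex
\[ 0\to M\to\bigoplus_{|\sigma|=1}L_{U_\sigma}M\to\bigoplus_{|\sigma|=2}L_{U_\sigma}M\to\cdots\to\bigoplus_{|\sigma|=r}L_{U_\sigma}M\to0. \]
Applying this to a complex $Y$ and totalizing gives a natural chain map $\eta_Y\colon Y\to\cech Y$. The functor $\cech$ commutes with direct limits and coproducts, and it induces a triangulated endofunctor of $K(\R)$. The $U_\sigma$ need not be affine, so $\cech$ need not preserve acyclicity. It does behave well with respect to purity. Part (2) below is essentially due to Hosseini~\cite[Section~2]{Hos}.

\begin{lemma}\label{lemma-cech}
Let $Y$ be a complex of sheaves.
\begin{enumerate}
\item $\eta_Y$ restricts to a homotopy equivalence on each $U_i$.
\item If $Y(U_i)$ is pure acyclic and $U\subseteq U_i$ is a quasi-compact open, then $L_UY$ is c-pure acyclic. Moreover, $Y$ is pure acyclic if and only if $\cech Y$ is c-pure acyclic.
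\item If $Y$ is a complex of pure-injectives, then $\eta_Y$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that a double complex whose columns are contractible, and lie in a fixed finite range of degrees, has a contractible total complex. Indeed, let $h$ contract the columns and let $D$ be the total differential. Then $Dh+hD=1+\nu$, where $\nu$ moves each element one step along the finite range. So $\nu$ is nilpotent, and $1+\nu$ is a null homotopic automorphism.

The augmented \v{C}ech complex of $M$ is the total complex of an $r$-dimensional cube whose edges in direction $i$ have the form $N\to L_{U_i}N$. It is contractible if, for some $i$, all these edges are isomorphisms. This is the case after restriction to $U_i$, which proves (1). It is also the case when $M$ is a direct image from $U_i$.

For (3), let $M$ be pure-injective, and choose pure embeddings $M(U_i)\to N_i$ into pure-injective modules. Then $M\to\bigoplus_i j_{i*}N_i$ is a pure monomorphism, so it splits. Hence the augmented \v{C}ech complex of $M$ is contractible, and the first paragraph applies.

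For (2), the complex $L_UY$ is obtained from $Y(U_i)$ by the functor $N\mapsto j_{U*}(\widetilde N|_U)$, to which Lemma~\ref{lemma-functors} applies. If $Y$ is pure acyclic, then $\cech Y$ is built by finitely many cones from the c-pure acyclic complexes $L_{U_\sigma}Y$. The converse follows from (1).
\end{proof}

\subsection{Complexes of pure-injectives}
For $\R=\OO_X$ the next result is Hosseini's theorem~\cite{Hos}. We include a short proof that covers all $\R$.

\begin{proposition}\label{prop-pure-injectives}
Every chain map from a pure acyclic complex to a complex of pure-injectives is null homotopic, and every complex has a pure quasi-isomorphism to a complex of pure-injectives. Consequently $\Hom_{\Dpur(\R)}(Y,I)=\Hom_{K(\R)}(Y,I)$ for $I\in K(\PI)$, and $K(\PI)\to\Dpur(\R)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $f\colon Y\to I$ be a chain map with $Y$ pure acyclic and $I\in K(\PI)$. By Lemma~\ref{lemma-cech}(3) and the naturality of $\eta$, it factors up to homotopy through $\cech Y$, which is c-pure acyclic. So $f$ is null homotopic by Theorem~\ref{them-stovicek}.

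Now let $Y$ be arbitrary and put $Y^0=Y$. Suppose that $Y^{i-1}$ is pure acyclic on $U_1,\dots,U_{i-1}$. Choose a pure quasi-isomorphism $Y^{i-1}(U_i)\to J^i$ to a complex of pure-injective modules, and form a triangle
\[ Y^i\to Y^{i-1}\to j_{i*}J^i\to\Sigma Y^i. \]
Then $Y^i$ is pure acyclic on $U_i$. By Lemma~\ref{lemma-functors}, the map $L_{U_i}Y^{i-1}\to j_{i*}J^i$ is a pure quasi-isomorphism. For $l<i$, the complex $L_{U_i}Y^{i-1}$ agrees on $U_l$ with $L_{U_i\cap U_l}Y^{i-1}$, which is pure acyclic by Lemma~\ref{lemma-cech}(2). So $Y^i$ is pure acyclic on $U_l$ as well. Thus $Y^r$ is pure acyclic. The cone of $Y^r\to Y$ is an iterated extension of the $j_{i*}J^i$, so it is homotopy equivalent to a complex of pure-injectives.
\end{proof}

\subsection{Compact generation}
Let $K^b(\mathrm{fp}\,\R)$ be the homotopy category of bounded complexes of finitely presented sheaves. Let $\mathcal{B}$ be its subcategory of complexes that are contractible on each $U_i$. These are precisely its pure acyclic objects.

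\begin{theorem}\label{them-pure-compact}
The category $\Dpur(\R)$ is compactly generated by the finitely presented sheaves. Its subcategory of compact objects is equivalent to the idempotent completion of $K^b(\mathrm{fp}\,\R)/\mathcal{B}$.
\end{theorem}

\begin{proof}
Let $G$ be finitely presented. By Lemma~\ref{lemma-cech}(2), the homological functor $Y\mapsto H_n\Hom(G,\cech Y)$ vanishes on pure acyclic complexes, so it is defined on $\Dpur(\R)$. By Lemma~\ref{lemma-cech}(3), on $K(\PI)$ it agrees with $\Hom_{K(\R)}(\Sigma^nG,-)$. Proposition~\ref{prop-pure-injectives} therefore gives a natural isomorphism
\[ \Hom_{\Dpur(\R)}(\Sigma^nG,Y)\cong H_n\Hom(G,\cech Y). \]
The right side commutes with coproducts, so $G$ is compact. If it vanishes for all $G$ and $n$, then $\cech Y$ is c-pure acyclic, so $Y=0$ in $\Dpur(\R)$. This proves the first statement.

For the second, by (C1) it is enough to show that $K^b(\mathrm{fp}\,\R)/\mathcal{B}\to\Dpur(\R)$ is fully faithful. By the usual criterion~\cite[Lemma~4.7.1]{Kr10}, it suffices to show that every map $f\colon P\to Y$, with $P\in K^b(\mathrm{fp}\,\R)$ and $Y$ pure acyclic, factors in $K(\R)$ through an object of $\mathcal{B}$.

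Since $\cech Y$ is c-pure acyclic, $\eta_Yf$ is null homotopic. So $f$ factors through $\Sigma^{-1}\cone(\eta_Y)$. This is the direct limit of the complexes $\Sigma^{-1}\cone(\eta_{Y'})$, where $Y'$ runs over the bounded subcomplexes of $Y$, and $f$ factors through one of them. They are bounded, and they are pure acyclic by Lemma~\ref{lemma-cech}(1). We may therefore assume that $P$ and $Y$ are both concentrated in degrees $0,\dots,m$.

Starting from $C_{-1}=0$, we construct locally split sequences
\[ 0\to C_n\to B_n\to C_{n-1}\to0 \]
of finitely presented sheaves, together with factorizations $P_n\to B_n\to Y_n$ of $f_n$ that commute with the differentials. Suppose this is done below degree $n$. Then $C_{n-1}$ receives a map from $P_n$ and maps to the cycles of $Y_{n-1}$. So $P_n$ maps to the pullback $E=Y_n\times_{Y_{n-1}}C_{n-1}$. The projection $E\to C_{n-1}$ is a pure epimorphism onto a finitely presented sheaf, so it has a section over each $U_i$. Write $E$ as a direct limit of finitely presented sheaves, and choose a term $B_n$ through which $P_n\to E$ and the $r$ local sections all factor. Then $B_n\to C_{n-1}$ is locally split, and its kernel $C_n$ is finitely presented.

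Finally, $C_m$ maps to zero in $Y_m$, because $Y_m$ has no nonzero cycles. Putting $B_{m+1}=C_m$, we obtain a complex $B\in\mathcal{B}$ through which $f$ factors.
\end{proof}

\section{K-flat resolutions, recollement, and semi-separated schemes}\label{sec-recollement}

Let $Q\colon\Dpur(\R)\to\D(\R)$ be the quotient functor. It preserves coproducts, and its kernel $\mathcal{E}$ consists of the acyclic complexes. A \emph{K-flat resolution} of a complex $Y$ is a quasi-isomorphism $F\to Y$ with $F$ K-flat.

\subsection{The recollement}
The following is a variant of results in~\cite{Gil} and~\cite{EGO23}. We need it with resolutions, rather than flat generators, as the hypothesis.

\begin{proposition}\label{prop-formal}
Suppose that all complexes of sheaves and of right sheaves have K-flat resolutions. Then $(\KF,\mathcal{E})$ is a Bousfield localizing pair in $\Dpur(\R)$, and $Q$ has both a left and a right adjoint. There are equivalences
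\[ \DKF(\R)\cong\mathcal{E}\cong K_{ac}(\PI),\qquad \D(\R)\cong K(\PI)\cap\KF. \]
\end{proposition}

\begin{proof}
An acyclic K-flat complex $Y$ is pure acyclic. Indeed, if $F\to M$ is a K-flat resolution of a right sheaf, then $M\otimes_\R Y$ is quasi-isomorphic to the acyclic complex $F\otimes_\R Y$.

Let $g\colon F\to E$ be a morphism in $\Dpur(\R)$ with $F$ K-flat and $E$ acyclic. By Proposition~\ref{prop-pure-injectives} we may assume that $g$ is a chain map. Complete it to a triangle $Y\to F\to E\to\Sigma Y$ and take a K-flat resolution $F'\to Y$. The composite $F'\to F$ has an acyclic K-flat cone, so it is invertible in $\Dpur(\R)$. Its composite with $g$ is zero, so $g=0$.

Together with the existence of resolutions, this says that $(\KF,\mathcal{E})$ is a localizing pair. So $Q$ has a left adjoint with essential image $\KF$, and $\mathcal{E}\cong\Dpur(\R)/\KF$. K-injective resolutions exist in any Grothendieck category~\cite[Theorem~5.4]{AJS}, and they provide the right adjoint. The descriptions in terms of $K(\PI)$ follow from Proposition~\ref{prop-pure-injectives}.
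\end{proof}

\begin{theorem}\label{them-recollement}
Let $X$ be quasi-compact and semi-separated, and let $\R$ be any quasi-coherent $\OO_X$-algebra. There is a recollement of compactly generated categories
\[ \recol{\DKF(\R)}{\Dpur(\R)}{\D(\R),} \]
and the equivalences of Proposition~\ref{prop-formal} hold. The subcategory $\KF$ is generated by compact objects of $\Dpur(\R)$. If $\lambda$ is the left adjoint of $Q$, then $\DKF(\R)^c$ is the idempotent completion of $\Dpur(\R)^c/\lambda(\D(\R)^c)$.
\end{theorem}

\begin{proof}
Every quasi-coherent $\OO_X$-module is a quotient of a flat one~\cite{Mur}. Tensoring with $\R$ gives the same for sheaves and for right sheaves. Spaltenstein's construction~\cite{Spa} then resolves any complex by a direct limit of bounded below complexes of flat sheaves, and such a direct limit is K-flat. So Proposition~\ref{prop-formal} gives the recollement.

The category $\Dpur(\R)$ is compactly generated by Theorem~\ref{them-pure-compact}. The category $\D(X)$ is compactly generated because $X$ is quasi-compact and semi-separated; see~\cite[Theorem~3.1.1]{BvdB} and~\cite{AJPV}. The forgetful functor $\D(\R)\to\D(X)$ preserves coproducts, reflects zero objects, and has the left adjoint $\R\otimes^{\mathbf{L}}_{\OO_X}-$. So $\D(\R)$ is compactly generated by (C2). Again by (C2), the fully faithful functor $\lambda$ preserves compact objects. Hence its essential image $\KF$ is generated by compact objects of $\Dpur(\R)$. The statements about $\DKF(\R)$ now follow from (C1).
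\end{proof}

\subsection{The converse}
For the rest of the paper we take $\R=\OO_X$.

\begin{theorem}\label{them-converse}
The following are equivalent for a quasi-compact and quasi-separated scheme $X$.
\begin{enumerate}
\item $X$ is semi-separated.
\item Every complex of sheaves has a K-flat resolution.
\item A complex of pure-injectives is acyclic if and only if every chain map to it from a K-flat complex is null homotopic.
\item $Q\colon\Dpur(X)\to\D(X)$ has a left adjoint.
\item Every product of acyclic complexes of pure-injectives, formed degreewise in $\Qcoh(X)$, is acyclic.
\end{enumerate}
\end{theorem}

The main step is a criterion for an open subset of an affine scheme to be affine. We identify modules with their associated sheaves.

\begin{lemma}\label{lemma-affine}
Let $A$ be a commutative ring, let $I=(f_1,\dots,f_q)$, and let $W=D(f_1)\cup\dots\cup D(f_q)\subseteq\Spec A$. Suppose that $\Gamma(W,\prod_{n\ge1}E^n)$ is acyclic whenever each $E^n$ is an acyclic complex of $A/I^n$-modules. Then $W$ is affine.
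\end{lemma}

\begin{proof}
Put $A'=\prod_nA/I^n$, and let $W'$ be the preimage of $W$ in $\Spec A'$. Take for $E^n$ the exact sequence
\[ 0\to K_n\to(A/I^n)^q\xrightarrow{(f_1,\dots,f_q)}A/I^n\to A/I\to0. \]
The module $\prod_nA/I$ vanishes on $W$. So the hypothesis says that $f_1,\dots,f_q$ generate the unit ideal of $\Gamma(W,A')=\OO(W')$. Each $W'_{f_i}=\Spec A'_{f_i}$ is affine, so $W'$ is affine by~\cite[Exercise~II.2.17(b)]{Har}. It follows that
\begin{equation}\label{eq-vanishing}\tag{$*$}
H^d(W,M)=0\quad\text{for all $d\geq1$ and all $A'$-modules $M$.}
\end{equation}

Suppose that $W$ is not affine. Every quasi-coherent sheaf on $W$ comes from an $A$-module. So by Serre's criterion there is a largest $d$, with $1\le d<q$, such that $H^d(W,-)$ is nonzero on $A$-modules. This functor is right exact and preserves coproducts. Hence it is isomorphic to $T\otimes_A-$, where $T=H^d(W,A)\neq0$.

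We have $T_{f_i}=H^d(D(f_i),A)=0$ for all $i$. So $T$ is the increasing union of the submodules $T_n=\{t\in T\mid I^nt=0\}$, and $\bigoplus_nT_n\to T$ is a pure epimorphism. Write $(-)^+=\Hom_\Z(-,\mathbb{Q}/\Z)$. Then $T^+$ is a direct summand, over $A$, of the $A'$-module $\prod_nT_n^+$. Now \eqref{eq-vanishing} gives $T\otimes_AT^+=H^d(W,T^+)=0$. This is impossible, since the evaluation map $T\otimes_AT^+\to\mathbb{Q}/\Z$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-converse}]
We saw in the proof of Theorem~\ref{them-recollement} that (1) implies (2). By Propositions~\ref{prop-formal} and~\ref{prop-pure-injectives}, (2) implies (3) and (4). A right orthogonal class is closed under products, so (3) implies (5). By Proposition~\ref{prop-pure-injectives}, the degreewise product of complexes of pure-injectives is their product in $\Dpur(X)$. A functor with a left adjoint preserves products, so (4) implies (5).

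It remains to show that (5) implies (1). Condition (5) passes to closed subschemes, because direct image along a closed immersion is exact and faithful and preserves products and pure-injectives. We argue by induction on the number $r$ of members of an affine open cover, the case $r=1$ being trivial. Let $U=\Spec A$ and $V$ be two different members of the cover. Write $W=U\cap V=D(f_1)\cup\dots\cup D(f_q)$ with $f_i\in A$, and put $I=(f_1,\dots,f_q)$. We must show that $W$ is affine.

Consider the quasi-compact morphism $g_n\colon\Spec A/I^n\to X$. Its image misses $V$, so its scheme-theoretic image $X_n$ misses $V$ too. Thus $X_n$ is covered by $r-1$ affine opens, and it is semi-separated by induction. Therefore $g_n$ is an affine morphism, and $g_{n*}$ is exact.

Let $E^n$ be an acyclic complex of $A/I^n$-modules for each $n$. Choose pure quasi-isomorphisms $E^n\to J^n$ to complexes of pure-injective $A/I^n$-modules. Then each $j_{U*}J^n=g_{n*}J^n$ is an acyclic complex of pure-injective sheaves. By (5), their product $j_{U*}\prod_nJ^n$ is acyclic. Taking sections over the affine open $V$, we find that $\Gamma(W,\prod_nJ^n)$ is acyclic.

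Each $E^n\to J^n$ is a pure quasi-isomorphism over $A$, and products of pure acyclic complexes of modules are pure acyclic. So $\prod_nE^n\to\prod_nJ^n$ is a pure quasi-isomorphism. By Lemma~\ref{lemma-functors} it remains one after applying $\Gamma(W,-)$. Hence $\Gamma(W,\prod_nE^n)$ is acyclic, and $W$ is affine by Lemma~\ref{lemma-affine}.
\end{proof}

\section{Compact generation beyond the semi-separated case}\label{sec-beyond}

Without semi-separatedness there is no recollement, but we can still ask whether $\DKF(X)$ is compactly generated. Both answers occur.

\subsection{Regular schemes}
The next theorem applies, for example, to the affine plane with a doubled origin, which is not semi-separated.

\begin{theorem}\label{them-regular}
Suppose that the canonical morphism $\Spec\OO_X(U_i\cap U_j)\to U_i$ is an open immersion for all $i$ and $j$. Then $\DKF(X)$ is compactly generated. In particular, this holds for every regular Noetherian scheme.
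\end{theorem}

\begin{proof}
Put $U'_\sigma=\Spec\OO_X(U_\sigma)$, and view $U'_{ij}$ as an affine open of $U_i$ containing $U_{ij}$. On the affine scheme $U_i$ we have $L_{U_{ij}}\OO=L_{U'_{ij}}\OO$, since the two sheaves have the same global sections. The functors $L$ commute with one another, so we may make this replacement one index at a time. We get $U'_\sigma=\bigcap_{j\in\sigma}U'_{ij}$ inside $U_i$ whenever $i\in\sigma$. All these identifications are induced by restriction maps of $\OO_X$. So the $U_i$ glue along the $U'_{ij}$ to a semi-separated scheme $X'$, and there is a morphism $p\colon X\to X'$ that is the identity on each $U_i$.

An acyclic complex on $U_i$ extends by direct image to an acyclic complex on $X'$, and then by $p^*$ to an acyclic complex on $X$. So on both schemes, a complex is K-flat if and only if it is K-flat on every $U_i$. Thus $p^*$ induces a functor $\Dpur(X')\to\Dpur(X)$ that preserves K-flat complexes and coproducts. It preserves compact objects by Theorem~\ref{them-pure-compact}.

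Let $F$ be K-flat on $X$, and put $F'=p_*\cech F$. On sections over $U_i$, the $\sigma$-component of the counit $p^*F'\to\cech F$ is the canonical map
\[ \OO_X(U_\sigma\cap U_i)\otimes_{\OO_X(U_\sigma)}F(U_\sigma)\to F(U_\sigma\cap U_i). \]
Choose $l\in\sigma$. Both sides are obtained from the K-flat complex $F(U_l)$ by additive functors that preserve direct limits, and the map is an isomorphism when $F=\OO_X$. By Lemma~\ref{lemma-comparison} it is a pure quasi-isomorphism over $\OO_X(U_i)$. Hence $p^*F'\cong\cech F\cong F$ in $\Dpur(X)$. In particular $F'$ is K-flat, since it is so on each $U_i$.

By Theorem~\ref{them-recollement}, the K-flat complexes on $X'$ are generated by compact objects. We have shown that the pullbacks of these objects generate the K-flat complexes on $X$. Now apply (C1).

Finally, let $X$ be regular and Noetherian. Remove from $U_i$ the irreducible components of $U_i\setminus U_j$ that have codimension at most one. These are connected components of $U_i$ and effective Cartier divisors, so what remains is an affine open $W\supseteq U_{ij}$. The complement of $U_{ij}$ in $W$ has codimension at least two. So $\OO_X(U_{ij})=\OO_X(W)$ by normality.
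\end{proof}

\subsection{A doubled quadric cone}
Let $k$ be any field, and consider the rings
\[ A=k[x,y,xs,ys]\subseteq B=k[x,y,s]. \]
Thus $A\cong k[x,y,z,w]/(xw-yz)$. Let $X$ be obtained from two copies $U$ and $V$ of $\Spec A$ by identifying the two copies of $W=D(x)\cup D(y)$. This is a normal integral scheme of dimension three and of finite type over $k$. Since $A_x=B_x$ and $A_y=B_y$, we have $\OO_X(W)=B$.

\begin{theorem}\label{them-counterexample}
For this scheme, $\DKF(X)$ is not compactly generated.
\end{theorem}

We first construct some homological functors on $\DKF(X)$. Put $\Lambda=B/(x,y)=k[s]$. The map $A\to\Lambda$ has image $k$, and we use it to view $k$ as an $A$-algebra. For a sheaf $M$ put
\[ M_U=k\otimes_AM(U),\qquad M_V=k\otimes_AM(V),\qquad M_W=\Lambda\otimes_BM(W). \]
Restriction to $W$ induces $\Lambda$-linear maps
\[ \alpha\colon\Lambda\otimes_kM_U\to M_W,\qquad\beta\colon\Lambda\otimes_kM_V\to M_W. \]
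The map $\alpha$ is an isomorphism when $M|_U$ is free.

Let $v$ be a new variable. For $n\ge2$ define a $k$-linear map $\epsilon_n\colon\Lambda\to k[v]$ by
\[ \epsilon_n(1)=1,\qquad\epsilon_n(s^n)=v,\qquad\epsilon_n(s^i)=0\ \text{ for }i\neq0,n. \]
Define a map of free $k[v]$-modules, natural in $M$, by
\begin{gather*}
\partial_n\colon\bigl(M_V\oplus(\Lambda\otimes_kM_U)\bigr)[v]\longrightarrow(M_W\oplus M_U)[v],\\
\partial_n(b,\mu\otimes a)=\bigl(\beta(1\otimes b)-\alpha(\mu\otimes a),\ \epsilon_n(\mu)a\bigr).
\end{gather*}
For a complex $Y$ let $T_n(Y)$ be the cone of $\partial_n$, and for $j\ge1$ put
\[ \h_{n,j}(Y)=H_0\bigl(T_n(Y)/v^j\bigr). \]
These are homological functors from $K(X)$ to $k[v]/(v^j)$-modules, and they preserve coproducts. The complex $T(Y)=T_n(Y)/v$ does not depend on $n$. We write $\h=\h_{n,1}$. Reduction modulo $v$ is a natural transformation $\h_{n,j}\to\h$.

\begin{lemma}\label{lemma-h}
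These functors have the following properties.
\begin{enumerate}
\item Each $\h_{n,j}$ vanishes on K-flat complexes, so it is defined on $\DKF(X)$.
\item Let $Y$ be a complex and $\xi\in\h(Y)$. For all large $n$, the class $\xi$ lifts to $\h_{n,j}(Y)$ for every $j$.
\item Let $M$ be a sheaf with $M|_U$ free. Then $\h_{n,j}(M)=H_0T_n(M)/v^j$, and $H_0T_n(M)$ is the quotient of $M_U[v]$ by the $k[v]$-submodule generated by the elements $(\epsilon_n\otimes1)\alpha^{-1}\beta(1\otimes b)$, for $b\in M_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ be K-flat. Any acyclic complex of $A$-modules, placed on both $U$ and $V$, gives an acyclic complex on $X$. So $F(U)$ and $F(V)$ are K-flat over $A$. The source and target of $\alpha$ are additive functors of $F(U)$ that preserve direct limits, so $\alpha$ is a quasi-isomorphism for $F$ by Lemma~\ref{lemma-comparison}. The same holds for $\beta$. We therefore get an isomorphism of $\Lambda$-modules
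\[ \phi=H_*(\alpha)^{-1}H_*(\beta)\colon\Lambda\otimes_kH_*(F_V)\to\Lambda\otimes_kH_*(F_U). \]
Modulo $v$, the map $\epsilon_n$ is reduction modulo $s$. Cancelling the invertible component $H_*(\alpha)$, we see that $\partial_n$ modulo $v$ is bijective on homology if and only if $\phi$ modulo $s$ is bijective, which it is. So $T(F)$ is acyclic. The complex $T_n(F)/v^j$ has a finite filtration with quotients $T(F)$, so it is acyclic too.

(2) Represent $\xi$ by a cycle of $T(Y)$. Its component in $\Lambda\otimes_kY_U$ involves only finitely many powers of $s$. If $n$ exceeds all their exponents, then the same element, viewed as a constant polynomial in $v$, is a cycle of $T_n(Y)$.

(3) For a sheaf we have $H_0T_n(M)=\cok\partial_n$. Use the isomorphism $\alpha$ to eliminate the summand $M_W[v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-counterexample}]
Let $\mathcal{J}\subseteq\OO_X$ be the ideal sheaf with $\mathcal{J}(U)=A$ and $\mathcal{J}(V)=(x,y)A$. For this sheaf $\beta=0$. By Lemma~\ref{lemma-h}(3),
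\[ \h_{n,j}(\mathcal{J})=k[v]/(v^j)\cdot e, \]
where $e$ is the class of $1\in\mathcal{J}(U)$. In particular $\h(\mathcal{J})\neq0$. We will show that $\h(f)=0$ for every morphism $f\colon c\to\mathcal{J}$ in $\DKF(X)$ with $c$ compact. By (C3), this proves the theorem.

Suppose instead that $\h(f)(\xi)\neq0$ for some $\xi\in\h(c)$. By Lemma~\ref{lemma-h}(2) we can fix $n\ge2$ such that $\xi$ lifts to $\h_{n,j}(c)$ for all $j$. The image of such a lift in $\h_{n,j}(\mathcal{J})$ is nonzero modulo $v$, so it is a generator. Hence
\begin{equation}\label{eq-surjective}\tag{$**$}
\h_{n,j}(f)\text{ is surjective for every }j.
\end{equation}

Next we map $\mathcal{J}$ to a flat sheaf that depends on $n$. Let $t$ be another variable. Define $F$ by
\[ F(U)=A[t]e_1\oplus A[t]e_2,\qquad F(V)=A[t]b_1\oplus A[t]b_2, \]
glued $t$-linearly over $W$ by
\[ b_1=(1+s^nt)e_1+se_2,\qquad b_2=s^{n-1}te_1+e_2. \]
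The gluing matrix has entries in $B[t]$ and determinant $1$. So $F$ is a flat quasi-coherent sheaf. Over $W$ we have $e_1=b_1-sb_2$, and $as\in A$ for all $a\in(x,y)A$. So $a\mapsto ae_1$ defines a morphism $\mathcal{J}\to F$.

Since $\epsilon_n(s)=\epsilon_n(s^{n-1})=0$, the relations in Lemma~\ref{lemma-h}(3) for $F$ are $t^i(1+vt)e_1$ and $t^ie_2$, for $i\geq0$. Therefore
\[ H_0T_n(F)=k[v,t]/(1+vt)\cong k[v,v^{-1}], \]
where $t^ie_1$ corresponds to $(-v)^{-i}$. In particular $e$ maps to $1$.

For $m\geq0$, let $N_m\subseteq F(U)$ be the free $A$-submodule spanned by the $t^ie_1$ and $t^ie_2$ with $i\le m$. Put
\[ G_m=\ker\bigl(F\to j_{U*}(F(U)/N_m)\bigr). \]
Then $G_m(U)=N_m$, and $\mathcal{J}\to F$ factors through $G_0$. The sheaf $F$ is the increasing union of the $G_m$, because $j_{U*}$ preserves direct limits. By Lemma~\ref{lemma-h}(3), the $k[v]$-module $H_0T_n(G_m)$ is generated by the basis of $N_m$. So its image in $k[v,v^{-1}]$ is $v^{-m}k[v]$, in which $1$ is not divisible by $v^{m+1}$. Thus $e$ has nonzero image in $\h_{n,m+1}(G_m)$. Together with \eqref{eq-surjective}, this shows that the composite $c\to\mathcal{J}\to G_m$ is nonzero in $\DKF(X)$ for every $m$.

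On the other hand, the sequence
\[ 0\to\bigoplus_mG_m\xrightarrow{1-\mathrm{shift}}\bigoplus_mG_m\to F\to0 \]
is pure exact, and $F$ is flat. So the cone of $1-\mathrm{shift}$ is K-flat, and this map is invertible in $\DKF(X)$. As $c$ is compact, it follows that $\varinjlim_m\Hom_{\DKF(X)}(c,G_m)=0$. Hence $c\to\mathcal{J}\to G_m$ is zero for large $m$, a contradiction.
\end{proof}

\end{document}
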